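\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Short proofs of sharp regularity bounds\\ for discrete maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the sharp $\ell^p(\Z)$ bounds of Liao, Madrid, Palsson and Weigt for the discrete uncentered maximal function of a characteristic function and for its first two derivatives. Each bound is obtained by summing a pointwise inequality over $\Z$. We need no covering lemma, no majorization theorem, no maximizing intervals, and no decomposition of $\Z$ into blocks and gaps.
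\end{abstract}

\section{Introduction}

\subsection{Size bounds for maximal operators}

For $g:\Z\to\R$ and a finite nonempty interval $I\subset\Z$ with $|I|$ points, set
\begin{align*}
A_Ig&:=\frac1{|I|}\sum_{i\in I}|g(i)|,
&
\M g(n)&:=\sup_{I\ni n}A_Ig.
\end{align*}
This is the discrete uncentered Hardy--Littlewood maximal operator. The $L^p$ norm of its counterpart on the real line was computed by Grafakos and Montgomery-Smith \cite{GMS}. For characteristic functions on the line, the optimal estimate at each level is due to Solyanik \cite{So}. Hagelstein and Parissis transferred it to the integers.

\begin{theorem}[\cite{HP}]\label{thm:HP}
For $0<\lambda<1$, the supremum of $|\{\M\chi_S>\lambda\}|/|S|$ over finite nonempty $S\subset\Z$ equals $2/\lambda-1$.
\end{theorem}

\subsection{First derivative bounds}

Write $g'(n):=g(n+1)-g(n)$, let $g^{(k)}$ be the $k$th iterate of this operation, and abbreviate $\|\cdot\|_p:=\|\cdot\|_{\ell^p(\Z)}$. The study of derivatives of maximal functions began with Kinnunen \cite{Ki}. On $\Z$, the endpoint $p=1$ was settled by Bober, Carneiro, Hughes and Pierce, and the endpoint $p=\infty$ by Gonz\'alez-Riquelme and Madrid.

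\begin{theorem}[\cite{BCHP,GM}]\label{thm:endpoints}
Every bounded $g:\Z\to\R$ satisfies $\|(\M g)'\|_1\leq\|g'\|_1$ and $\|(\M g)'\|_\infty\leq\frac12\|g'\|_\infty$. Neither constant can be lowered.
\end{theorem}

On the real line, the best constant for $1<p<\infty$ was recently found by Liao, Madrid and Palsson \cite{LMP}.

\subsection{Second and higher derivative bounds}

The first positive result beyond order one is due to Temur and concerns characteristic functions.

\begin{theorem}[\cite{Te}]
If $S\subset\Z$ is finite and $1\leq p\leq\infty$, then $\|(\M\chi_S)''\|_p\leq2^{1-1/p}3^{1/p}\|\chi_S''\|_p$.
\end{theorem}

Temur and \"Ozcan \cite{TO} then obtained bounds of this kind at every order. Liao, Madrid, Palsson and Weigt \cite{LMPW} found the best constants at orders $0$, $1$ and $2$. Our purpose is to give a simpler proof of their result.

\subsection{The best constants}

\begin{definition}
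Let $C_{k,p}\in[0,\infty]$ be the best constant in
\[
\|(\M\chi_S)^{(k)}\|_p\leq C_{k,p}\|\chi_S^{(k)}\|_p,
\]
where $S$ ranges over all subsets of $\Z$ with $\chi_S^{(k)}\in\ell^p(\Z)$. For $p<\infty$, let $C_{0,p,\infty}$ be the best constant in
\[
\sup_{\lambda>0}\bigl(\lambda\,|\{\M\chi_S>\lambda\}|\bigr)^{1/p}\leq C_{0,p,\infty}\|\chi_S\|_p.
\]
\end{definition}

\begin{remark}
The definition of $C_{0,p,\infty}$ displayed in \cite{LMPW} has the exponent $1/p$ on $\lambda$ alone, which would make the constant infinite for $p>1$. The quantity above is the one that their proof computes.
\end{remark}

\section{Main Results}

We prove the following three statements, which are Theorems 2.1, 2.3 and 2.5 of \cite{LMPW}.

\begin{theorem}\label{thm:0}
We have $C_{0,1}=\infty$, $C_{0,\infty}=1$, and
\[
C_{0,p}=\Bigl(\frac{p+1}{p-1}\Bigr)^{1/p}\qquad(1<p<\infty).
\]
These values are approached by $S=\{1,\dots,m\}$ as $m\to\infty$. Moreover, $C_{0,p,\infty}=2^{1/p}$ for $1\leq p<\infty$, and this is attained by $S=\{0\}$.
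\end{theorem}

\begin{theorem}\label{thm:1}
Put $d_j:=\frac1j-\frac1{j+1}$. Then $C_{1,\infty}=\frac12$ and
\[
C_{1,p}=\Bigl(\sum_{j\geq1}d_j^p\Bigr)^{1/p}\qquad(1\leq p<\infty).
\]
These values are attained by $S=\{0\}$.
\end{theorem}

\begin{theorem}\label{thm:2}
We have
\[
C_{2,p}=\frac12\qquad(1\leq p\leq\infty).
\]
This value is approached by $S=\{0,3,\dots,3(m-1)\}$ as $m\to\infty$.
\end{theorem}

For completeness we also verify, at the very end, the supplementary lower bounds in Theorems 2.4, 2.7 and 2.8 of \cite{LMPW}. They play no role in the three theorems above.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item If $1<p<\infty$ and $g(n)=\max\{0,2-|n|\}$, then $\|(\M g)'\|_p>C_{1,p}\|g'\|_p$.
\item Let $\rho:=|1+e^{\pi i/4}|$. If $k\geq0$ and $1\leq p\leq\infty$, then
\[
C_{k,p}\geq\max\Bigl\{\frac12,\ \frac{(2/\rho)^k}{12\cdot8^{|1/p-1/2|}}\Bigr\}.
\]
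\end{enumerate}
\end{proposition}

\paragraph{Proof strategies}
None of the results quoted in the introduction is used. All the examples are taken from \cite{LMPW}.

\begin{enumerate}
\item Theorem \ref{thm:0} follows by integrating the bound in Theorem \ref{thm:HP}. We prove that bound by a telescoping sum, where \cite{LMPW} uses a covering lemma. The device, a maximum of partial sums, is familiar from Riesz's rising sun lemma and from Garsia's proof of the maximal ergodic theorem \cite{Ga}.

\item For Theorem \ref{thm:1}, one summation by parts compares $\M\chi_S$ with $1/(1+\dist(\cdot,S))$. This replaces the splitting into monotone pieces and the use of Karamata's inequality in \cite{LMPW}. The idea of turning subharmonicity of a maximal function into an energy inequality comes from Carneiro and Svaiter \cite{CS}.

\item The main simplification is in Theorem \ref{thm:2}. The crucial pointwise bound is obtained in \cite[Lemma 4.4]{LMPW} from Theorem \ref{thm:endpoints}, the existence of maximizing intervals, and a case analysis of a rational function of four parameters. We get it from the more precise Lemma \ref{lem:key}, whose proof adds two linear inequalities. The scalar inequality \eqref{eq:scalar} then reduces every finite $p$ to $p=1$, so blocks, gaps and tails need no separate treatment. Convexity off $S$, and its use to telescope second differences, appear in \cite{LMPW} and go back to \cite{Te}.
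\end{enumerate}

\section{Preliminaries}

From now on $S\subset\Z$, $f:=\chi_S$ and $u:=\M f$. Thus $0\leq u\leq1$, and $u=1$ on $S$. We center the second derivative by writing
\[
\Delta g(n):=g''(n-1)=g(n-1)-2g(n)+g(n+1).
\]

\begin{remark}\label{rem:finite}
When $p<\infty$ and $k\leq2$, it is enough to prove the upper bounds for finite nonempty $S$. This is clear for $k=0$. For $k=1,2$, note that $|\Delta f(n)|=|f'(n-1)|+|f'(n)|$, so $f^{(k)}\in\ell^p(\Z)$ forces $f$ to have finitely many jumps. Then $S$ is finite or contains a half-line. If $S$ is empty or contains a half-line, $u$ is constant and there is nothing to prove. For finite $S$ we have $u(n)\to0$ as $|n|\to\infty$.
\end{remark}

\subsection{Maximal partial sums}

For $0\leq\lambda\leq1$ define
\begin{align*}
L_\lambda(n)&:=\sup_{a\leq n}\sum_{a\leq i<n}(f(i)-\lambda),
&
R_\lambda(n)&:=\sup_{b\geq n}\sum_{n<i\leq b}(f(i)-\lambda).
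\end{align*}
Empty sums are allowed, so both quantities are nonnegative. The inequality $u(n)\leq\lambda$ says that $f-\lambda$ has nonpositive sum over every interval containing $n$. Hence
\begin{equation}\label{eq:LR}
u(n)\leq\lambda\iff L_\lambda(n)+R_\lambda(n)\leq\lambda\qquad\text{for }n\notin S.
\end{equation}

\subsection{Pointwise bounds on the second derivative}

The first lemma collects two known facts; see \cite[Lemmas 3.4 and 4.3]{LMPW}.

\begin{lemma}\label{lem:sign}
On $S$ we have $\Delta f\leq2\Delta u\leq0$. Off $S$ we have $\Delta u\geq0$.
\end{lemma}

\begin{proof}
If $n\in S$, then $u(n)=1$ and $\frac12(1+f(n\pm1))\leq u(n\pm1)\leq1$, which gives the first claim.

Let $n\notin S$ and $I\ni n$. We must show that $2A_If\leq u(n-1)+u(n+1)$. This is clear if $I$ contains both neighbors of $n$, or neither. If it contains exactly one, then either deleting $n$ or adjoining the other neighbor produces an interval. These two intervals give
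\[
u(n-1)+u(n+1)\geq\frac{|I\cap S|}{|I|-1}+\frac{|I\cap S|}{|I|+1}\geq2A_If.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:key}
Off $S$ we have $2\Delta u\leq u+(1-u)\Delta f$.
\end{lemma}

\begin{proof}
Let $n\notin S$ and $\lambda:=u(n)$. We claim that every interval $I\ni n+1$ satisfies
\[
2(A_If-\lambda)\leq R_\lambda(n)+(1-\lambda)f(n+1).
\]
We may assume $A_If>\lambda$. Then $n\notin I$, so $I$ starts at $n+1$ and $|I|(A_If-\lambda)\leq R_\lambda(n)$. This proves the claim if $|I|\geq2$. If $|I|=1$, then $A_If=f(n+1)=1$, and the last term of the claim supplies the second copy of $A_If-\lambda$.

Taking the supremum over $I$, and arguing in the same way on the left, we obtain
\begin{align*}
2(u(n+1)-\lambda)&\leq R_\lambda(n)+(1-\lambda)f(n+1),\\
2(u(n-1)-\lambda)&\leq L_\lambda(n)+(1-\lambda)f(n-1).
\end{align*}
Add these, and use $L_\lambda(n)+R_\lambda(n)\leq\lambda$ from \eqref{eq:LR}.
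\end{proof}

\section{Proof of the Main Results}

\subsection{Proof of Theorem \ref{thm:0}}

\begin{proof}
The case $p=\infty$ is immediate. Let $S$ be finite and $0<\lambda<1$. The function $L_\lambda$ has finite support and satisfies
\[
L_\lambda(n+1)=\max\{0,L_\lambda(n)+f(n)-\lambda\}.
\]
So it rises by $1-\lambda$ at each $n\in S$ and falls by $\min\{L_\lambda(n),\lambda\}$ at each $n\notin S$. The total fall equals the total rise. Together with the mirror statement for $R_\lambda$, this gives
\[
\sum_{n\notin S}\bigl(\min\{L_\lambda(n),\lambda\}+\min\{R_\lambda(n),\lambda\}\bigr)=2(1-\lambda)|S|.
\]
By \eqref{eq:LR}, each $n\notin S$ with $u(n)>\lambda$ contributes at least $\lambda$. Counting the points of $S$ as well, we find
\begin{equation}\label{eq:level}
\lambda\,|\{u>\lambda\}|\leq(2-\lambda)|S|.
\end{equation}
For $S=\{0\}$ we have $u(n)=1/(1+|n|)$, and the left side tends to $2$ as $\lambda\to0$. Thus $C_{0,p,\infty}=2^{1/p}$.

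For $1<p<\infty$, integrating \eqref{eq:level} yields
\[
\|u\|_p^p=\int_0^1p\lambda^{p-1}|\{u>\lambda\}|\,d\lambda\leq|S|\int_0^1p\lambda^{p-2}(2-\lambda)\,d\lambda=\frac{p+1}{p-1}|S|.
\]
If $S=\{1,\dots,m\}$, then $u\geq m/(m+j)$ at the two points at distance $j\geq1$ from $S$. Hence
\[
\frac{\|u\|_p^p}{|S|}\geq1+\frac2m\sum_{j\geq1}\Bigl(1+\frac jm\Bigr)^{-p}\geq1+2\int_{1/m}^\infty\frac{dt}{(1+t)^p}.
\]
The right side is infinite for $p=1$, and tends to $\frac{p+1}{p-1}$ as $m\to\infty$ for $p>1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}
Adjoining a point to an interval at most halves its average. So $u(n\pm1)\geq u(n)/2$, and therefore $|u'|\leq\frac12$. This is the upper bound for $p=\infty$, because $\|f'\|_\infty=1$ unless $f$ and $u$ are constant.

Let $p<\infty$ and let $S$ be finite and nonempty. Put
\[
v(n):=\frac1{1+\dist(n,S)}.
\]
Averaging from $n$ to a nearest point of $S$ shows that $v\leq u$, with equality on $S$. The function $\varphi(t):=p|t|^{p-1}\sgn t$, with $\varphi(0)=0$, is nondecreasing and satisfies $|s|^p-|t|^p\geq\varphi(t)(s-t)$. Summation by parts gives
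\begin{align*}
\sum_{|n|\leq N}\bigl(|v'(n)|^p-|u'(n)|^p\bigr)
&\geq\sum_{|n|\leq N}\varphi(u'(n))\,(v-u)'(n)\\
&=\sum_{|n|\leq N}(u-v)(n)\bigl[\varphi(u'(n))-\varphi(u'(n-1))\bigr]+o(1)
\end{align*}
as $N\to\infty$, since $\varphi(u')$ is bounded and $u-v$ vanishes at infinity. In the last sum the terms with $n\in S$ are zero, and the others are nonnegative because $\Delta u\geq0$ off $S$. Hence $\|u'\|_p\leq\|v'\|_p$.

If $v'(n)\neq0$, then from $n$ to $n+1$ the distance to $S$ passes from $j-1$ to $j$, or from $j$ to $j-1$, for some $j\geq1$. In both cases $|v'(n)|=d_j$. In the first case $f'(n-j+1)=-1$, and in the second $f'(n+j-1)=1$. So each $j$ occurs at most once per jump of $f$, and
\[
\|u'\|_p^p\leq\|v'\|_p^p\leq\|f'\|_p^p\sum_{j\geq1}d_j^p.
\]
For $S=\{0\}$ there are two jumps and $|u'|$ takes each value $d_j$ twice, so equality holds for every $1\leq p\leq\infty$.
\end{proof}

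\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}
Put $x:=2|\Delta u|$ and $y:=|\Delta f|$. We have to show that $\|x\|_p\leq\|y\|_p$. The right side in Lemma \ref{lem:key} is a convex combination of $1$ and $\Delta f$. So Lemmas \ref{lem:sign} and \ref{lem:key} give
\begin{equation}\label{eq:xy}
x\leq y\quad\text{on }S,\qquad x\leq\max\{1,y\}\quad\text{on }\Z.
\end{equation}
This settles $p=\infty$, because $\|y\|_\infty\geq1$ unless $f$ and $u$ are constant.

Let $p<\infty$ and let $S$ be finite. Both $\Delta u$ and $\Delta f$ are nonpositive on $S$ and nonnegative off $S$, and their sums over $\Z$ telescope to $0$. Each therefore has exactly half of its $\ell^1$ norm on $S$, and
\begin{equation}\label{eq:l1}
\sum_\Z x=2\sum_Sx\leq2\sum_Sy=\sum_\Z y<\infty.
\end{equation}
Moreover, at every point
\begin{equation}\label{eq:scalar}
x^p-x\leq y^p-y.
\end{equation}
Indeed, if $x\leq1$, the left side is nonpositive, while the right side is nonnegative because $y$ is an integer. If $x>1$, then $x\leq y$ by \eqref{eq:xy}, and $t^p-t$ is nondecreasing for $t\geq1$. Summing \eqref{eq:scalar} and adding \eqref{eq:l1} gives $\|x\|_p^p\leq\|y\|_p^p$.

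For sharpness let $S=\{0,3,\dots,3(m-1)\}$. An interval that contains $j\geq1$ points of $S$ and a point outside $S$ has at least $\max\{j+1,3j-2\}\geq2j$ points. So $u\leq\frac12$ off $S$, with equality next to $S$. Thus $u=(1+f)/2$ on $[-1,3m-2]$, and $x=y$ on $[0,3m-3]$. Outside the latter interval $y$ vanishes except at two points, where it equals $1$. Since $y=2$ on $S$, we get $\|x\|_\infty=\|y\|_\infty=2$, and for $p<\infty$
\[
\frac{\|x\|_p^p}{\|y\|_p^p}\geq1-\frac2{\|y\|_p^p}\geq1-\frac{2}{2^pm}\longrightarrow1.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

\begin{proof}
(i) We have $\M g(0)=2$, $\M g(\pm1)=\frac32$, and $\M g(n)=4/(|n|+2)$ for $|n|\geq2$. The distinct numbers $4d_{2j}$ and $4d_{2j+1}$ have mean $d_j$. Since $\|g'\|_p^p=4$, strict convexity gives
\[
\frac{\|(\M g)'\|_p^p}{\|g'\|_p^p}=d_1^p+\sum_{j\geq2}\frac{(4d_{2j})^p+(4d_{2j+1})^p}2>\sum_{j\geq1}d_j^p.
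\]

(ii) As $C_{0,p}\geq1$, let $k\geq1$. Suppose that $f$ is nonconstant with period $N$, and that each value of $u$ is attained on an interval of at most $N$ points. The derivative of a nonconstant periodic function is nonconstant, so $f^{(k)}\not\equiv0$. We claim that
\begin{equation}\label{eq:periodic}
C_{k,p}\geq\|u^{(k)}\|_{\ell^p([0,N))}\big/\|f^{(k)}\|_{\ell^p([0,N))}.
\end{equation}
For $p=\infty$, test with $S$ itself. For $p<\infty$, test with $S\cap[0,mN)$ and let $m\to\infty$. The truncation changes neither $f$ nor $u$ on $[N,(m-1)N)$, and its two ends contribute only $O(1)$ to $\|f^{(k)}\|_p^p$.

For $S=3\Z$ we have $u=(1+f)/2$ as above, so $C_{k,p}\geq\frac12$.

For $S=\{0,1,2,5\}+8\Z$, the values of $u$ on $[0,7]$ are $(1,1,1,\frac34,\frac23,1,\frac23,\frac34)$. Indeed, by symmetry about $5$ only $n=3,4$ need checking. The intervals $[0,3]$ and $[0,5]$ give the lower bounds. The upper bounds follow from \eqref{eq:LR}, as $L_{3/4}(3)=\frac34$, $R_{3/4}(3)=0$ and $L_{2/3}(4)=R_{2/3}(4)=\frac13$. With $\widehat h(\xi):=\sum_{n=0}^7h(n)e^{-\pi in\xi/4}$, we get for $1\leq\xi\leq7$
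\begin{align*}
|\widehat f(\xi)|&=\bigl|2\cos\tfrac{\pi\xi}4+2\cos\tfrac{\pi\xi}2\bigr|,
&
|\widehat u(\xi)|&=\bigl|\tfrac23\cos\tfrac{\pi\xi}4+\tfrac12\cos\tfrac{\pi\xi}2\bigr|.
\end{align*}
Each derivative multiplies $|\widehat h(\xi)|^2$ by $2-2\cos\frac{\pi\xi}4$, and $\rho^2=2+\sqrt2$. We apply Parseval's identity, keeping only $\xi=3,4,5$ in the numerator:
\[
\frac{\|u^{(k)}\|_{\ell^2([0,8))}^2}{\|f^{(k)}\|_{\ell^2([0,8))}^2}
\geq\frac{\frac1{36}4^k+\frac49\rho^{2k}}{4\rho^{2k}+12\cdot2^k}
=\frac{(2/\rho)^{2k}}{144}\cdot\frac{1+16(\rho^2/4)^k}{1+3(2/\rho^2)^k}.
\]
The last factor exceeds $1$ because $\rho^4>8$. On eight points, passing from $\ell^2$ to $\ell^p$ changes a ratio of norms by a factor of at most $8^{|1/p-1/2|}$. Now \eqref{eq:periodic} gives the remaining bound.
\end{proof}

\end{document}
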